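\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Pm}{\mathcal P_m}
\newcommand{\Hk}{H^1_{\mathrm{kin}}}
\newcommand{\jv}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hermite--Galerkin approximation in bounded domains]{Kinetic Fokker--Planck equations in Lipschitz domains: well-posedness and the exact order of the Hermite--Galerkin method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the kinetic Fokker--Planck equation in $(0,T)\times D\times\R^d$ with prescribed inflow. For every bounded Lipschitz domain $D$ and all square integrable data, we prove that there is a unique weak solution, and that it is the strong limit of the Hermite--Galerkin approximations with Marshak boundary conditions. If $D$ is convex, $C^{1,1}$ or piecewise smooth and the data are smooth, the energy error at degree $m$ is $O(m^{-3/4})$, uniformly in time. No regularity of the solution is assumed. For an absorbing wall with a $C^2$ piece, this order is attained by every nontrivial nonnegative solution, and the error in the mean exit time has the exact order $m^{-3/2}$ for odd $m$. In general Lipschitz domains the convergence can be arbitrarily slow.
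\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The density $p(t,x,v)$ of Langevin particles in a potential $U\in C^\infty(\R^d)$ solves the kinetic Fokker--Planck equation
\[
\partial_tp+v\cdot\nabla_xp-\nabla U\cdot\nabla_vp=\nabla_v\cdot(\nabla_vp+vp).
\]
The substitution $p=e^{-|v|^2/2-U}u$ turns it into $Pu=0$, where
\[
P=\partial_t+Y+N,\qquad Y=v\cdot\nabla_x-\nabla U\cdot\nabla_v,\qquad N=-\Delta_v+v\cdot\nabla_v .
\]
Let $D\subset\R^d$ be a bounded Lipschitz domain with outer unit normal $n$. Put $\Gamma=\partial D\times\R^d$, $\Gamma_\pm=\Gamma\cap\{\pm v\cdot n>0\}$, $\Sigma=(0,T)\times\Gamma$ and $\Sigma_\pm=(0,T)\times\Gamma_\pm$. This paper concerns the Cauchy--Dirichlet problem
\begin{equation}\label{ibvp}
\begin{cases}
Pu=f&\text{in }(0,T)\times D\times\R^d,\\
\hphantom{P}u=g&\text{on }\{t=0\}\times D\times\R^d,\\
\hphantom{P}u=\phi&\text{on }\Sigma_- .
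\end{cases}
\end{equation}
The case $\phi=0$ describes an absorbing wall and goes back to Wang and Uhlenbeck \cite{WU}.

Avelin, Hou and Nystr\"om \cite{AHN} constructed weak solutions on the torus and in the whole space by expanding in Hermite polynomials of $v$ and truncating the resulting hierarchy \cite{Br,Gr}. On the torus they also estimated the truncation error in terms of the data. They excluded boundaries, in part because existence and uniqueness for \eqref{ibvp} were not understood. Our aim is to carry out this programme in bounded domains and to find the true order of convergence.

The obstacle to uniqueness is the trace problem of Albritton et al.\ \cite{AAMN}: do functions in the energy space have traces in $L^2(|v\cdot n|)$? Niebel and Valentini \cite{NV} showed that, for Gaussian velocities, the trace inequality fails in every bounded $C^{1,1}$ domain when $d\ge2$. Weaker traces and renormalization \cite{Mi,Si} nevertheless give uniqueness in regular domains, see Zhu \cite{Zh} and Avelin and Hou \cite{AH}. In Lipschitz domains, \cite{AH} proves uniqueness for a stationary problem among bounded solutions and leaves the unbounded case open. Valentini \cite{Va} proved well-posedness of the stationary problem with Gaussian velocities in $C^{1,1}$ domains and posed the Lipschitz case as an open question. See also \cite{LN} for a variational approach that avoids traces, and \cite{ES26} for traces in a class of convex domains.

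On the numerical side, we use the boundary conditions of Marshak \cite{Ma}. Their variational form, based on splitting into even and odd parts, and its quasi-optimality were developed for radiative transfer by Egger and Schlottbom \cite{ES12}. Galerkin methods for Fokker--Planck equations with velocities on a sphere are studied in \cite{BES,BS}. For Hermite expansions with boundaries, the closest work is that of Sarna, Giesselmann and Torrilhon \cite{SGT}, whose rates are conditional on regularity of the exact solution. Solutions of \eqref{ibvp}, however, are singular on the grazing set $\{v\cdot n=0\}$ even for smooth data. Their optimal H\"older regularity in smooth domains was obtained by Kim and Weidner \cite{KW}, following \cite{GJW,HJV}. To our knowledge, neither a rate in terms of the data nor a lower bound on the error was known for the Hermite approximation of \eqref{ibvp}.

\subsection{Function spaces and weak solutions}
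Let $\mu$ be the standard Gaussian probability measure in $v$, and let $\ud\eta=e^{-U}\ud x$. The space $H^k_\mu$, $k\in\R$, has the norm $\|(1+N)^{k/2}\cdot\|_{L^2_\mu}$. We write $\|\cdot\|_k$ for the norm of $L^2_\eta(D;H^k_\mu)$ and set $\|\cdot\|=\|\cdot\|_0$. The corresponding inner product and duality pairings are denoted by $(\cdot,\cdot)$. Norms and inner products with a subscript $\Gamma$ or $\Gamma_\pm$ refer to the finite measure
\[
\ud\sigma=|v\cdot n|\,e^{-U}\ud S\ud\mu,
\]
where $S$ is surface measure. We put $P^*=-\partial_t-Y+N$, $Q=(0,T)\times D$ and $\jv v=(1+|v|^2)^{1/2}$. The space $\Hk$ consists of all $u$ with $\int_0^T(\|u\|_1^2+\|Pu\|_{-1}^2)\ud t<\infty$. The data are \emph{admissible} if
\[
[f,g,\phi]^2:=\|g\|^2+\int_0^T\bigl(\|f\|_{-1}^2+\|\phi\|_{\Gamma_-}^2\bigr)\ud t<\infty .
\]

\begin{definition}\label{def:weak}
A function $u\in L^2(Q;H^1_\mu)$ is a \emph{weak solution} of \eqref{ibvp} if there is a function $u_+$ on $\Sigma_+$, integrable for $\ud\sigma\ud t$ on bounded sets, such that
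\[
\int_0^T\bigl[(u,P^*\chi)+(u_+,\chi)_{\Gamma_+}\bigr]\ud t=(g,\chi(0))+\int_0^T\bigl[(f,\chi)+(\phi,\chi)_{\Gamma_-}\bigr]\ud t
\]
for all $\chi\in C_c^\infty((-\infty,T)\times\R^{2d})$. We set $u=u_+$ on $\Sigma_+$ and $u=\phi$ on $\Sigma_-$.
\end{definition}

For $m\ge1$, let $\Pm$ be the space of polynomials in $v$ of degree at most $m$, and let $\Pi_m$ be the orthogonal projection of $L^2_\mu$ onto $\Pm$. We split functions by parity:
\[
w=w^\flat+w^\sharp,\qquad w^\flat(v)=\tfrac12\bigl(w(v)+(-1)^{m-1}w(-v)\bigr).
\]
Thus $\Pm=\Pm^\flat\oplus\Pm^\sharp$ and $\Pm^\flat\subset\mathcal P_{m-1}$. The Galerkin approximation $u_m:Q\to\Pm$ is defined by
\begin{equation}\label{galerkin}
\begin{gathered}
\Pi_m(Pu_m-f)=0,\qquad u_m(0)=\Pi_mg,\\
\int_{\{v\cdot n<0\}}(u_m-\phi)\,\chi\,|v\cdot n|\ud\mu=0\quad\text{on }(0,T)\times\partial D,\ \text{for all }\chi\in\Pm^\flat .
\end{gathered}
\end{equation}
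The first line is the hyperbolic system of \cite{AHN}, and the second is Marshak's condition. Section \ref{sec:hyp} gives the precise formulation and its well-posedness. On a time interval $I$, errors are measured by
\[
\|e\|_{E(I)}^2=\sup_{t\in I}\|e(t)\|^2+\int_I\bigl(\|\nabla_ve\|^2+\|e^\flat\|_\Gamma^2\bigr)\ud t .
\]

\subsection{Statement of main results}

\begin{theorem}\label{T1}
Let $D$ be a bounded Lipschitz domain and let the data be admissible. Then \eqref{ibvp} has exactly one weak solution $u$. It lies in $\Hk\cap C([0,T];L^2_\eta(L^2_\mu))$, it has $u_+\in L^2(\Sigma_+)$, and
\begin{equation}\label{energy}
\|u(T)\|^2+\int_0^T\bigl(2\|\nabla_vu\|^2+\|u_+\|^2_{\Gamma_+}\bigr)\ud t=\|g\|^2+\int_0^T\bigl(2(f,u)+\|\phi\|^2_{\Gamma_-}\bigr)\ud t .
\end{equation}
Moreover, $\|u-u_m\|_{E(0,T)}\to0$ as $m\to\infty$.
\end{theorem}

The following consequence answers the question in \cite{Va} for inflow data and Gaussian velocities. We do not treat specular reflection or spherical velocities.

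\begin{corollary}\label{cor:stat}
Let $D$ be a bounded Lipschitz domain, $\lambda\ge0$, $f\in L^2_\eta(D;H^{-1}_\mu)$ and $\phi\in L^2(\Gamma_-)$. There is exactly one pair $w\in L^2_\eta(D;H^1_\mu)$, $w_+\in L^2(\Gamma_+)$ such that
\[
(w,(\lambda+N-Y)\chi)+(w_+,\chi)_{\Gamma_+}=(f,\chi)+(\phi,\chi)_{\Gamma_-}\quad\text{for all }\chi\in C_c^\infty(\R^{2d}).
\]
It depends continuously on $(f,\phi)$.
\end{corollary}

For a rate we need a geometric condition. Fix $\kappa\ge1$. If $n(x_0)$ exists, let $r(x_0)$ be the largest $r\in[0,1]$ such that $D\cap B(x_0,r)$ is disjoint from the open ball $B(x_0+n(x_0)/\kappa,1/\kappa)$. We require that, for some $\kappa$,
\begin{equation}\tag{G}\label{G}
S\bigl(\{x_0\in\partial D:r(x_0)<\delta\}\bigr)\le\kappa\delta\qquad\text{for all }0<\delta\le1 .
\end{equation}
Convex domains and $C^{1,1}$ domains satisfy \eqref{G} with $r\equiv1$. Lipschitz polyhedra and piecewise $C^2$ Lipschitz domains with bounded curvature satisfy it as well, because $r$ is at least a multiple of the distance to the edges. Re-entrant edges are allowed.

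We call a smooth function on $[0,\infty)\times\R^{2d}$, or on $\R^{2d}$, \emph{tempered} if it and each of its derivatives are bounded by polynomials in $v$, uniformly in $(t,x)$. No compatibility between $g$ and $\phi$ is required below.

\begin{theorem}\label{T2}
Let $D$ be a bounded Lipschitz domain satisfying \eqref{G}, and let $f,g,\phi$ and $\psi=\psi(x,v)$ be tempered. There is a constant $C$ such that, for all $m\ge1$ and $t\ge0$,
\[
\|u-u_m\|_{E(t,t+1)}\le Cm^{-3/4},\qquad |(u(t)-u_m(t),\psi)|\le Cm^{-3/2}.
\]
If $f=\phi=0$, then $C$ can be replaced by $Ce^{-ct}$ for some $c>0$.
\end{theorem}

No choice of polynomials improves the exponent $3/4$, and neither does waiting a positive time.

\begin{theorem}\label{T3}
Let $D$ be as in Theorem \ref{T2}, with $\partial D$ of class $C^2$ near at least one point. Let $f=\phi=0$, and let $g$ be tempered, nonnegative and not identically zero in $D\times\R^d$. For every nonempty bounded open interval $I\subset(0,\infty)$ there is $c>0$ such that, for all $m\ge1$,
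\[
\inf_{w\in L^2(I\times D;\Pm)}\Bigl(\int_I\|u-w\|_1^2\ud t\Bigr)^{1/2}\ge cm^{-3/4}.
\]
\end{theorem}

In particular, such a solution belongs to $L^2(I\times D;H^k_\mu)$ exactly when $k<5/2$.

For $g=1$ and $f=\phi=0$, put $\mathsf T=\int_0^\infty(u,1)\ud t$ and $\mathsf T_m=\int_0^\infty(u_m,1)\ud t$. Up to normalization, $\mathsf T$ is the mean exit time of particles that start in equilibrium in $D$.

\begin{corollary}\label{cor:exit}
If $D$ is as in Theorem \ref{T3}, there are $c,C>0$ such that
\[
cm^{-3/2}\le\mathsf T-\mathsf T_m\le Cm^{-3/2}\qquad\text{for all odd }m .
\]
\end{corollary}

Finally, no rate holds without an assumption such as \eqref{G}.

\begin{theorem}\label{T4}
Let $d\ge2$, $U=0$, $g=1$, $f=\phi=0$ and $T=1$. For every sequence $\eps_m\to0$ there is a bounded Lipschitz domain such that $\|u-u_m\|_{L^2(Q;L^2_\mu)}\ge\eps_m$ for all large odd $m$.
\end{theorem}

\subsection{Outline of the proofs}
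In any Lipschitz domain, restriction to the boundary is continuous from $\Hk$ to the topology of convergence in measure. This is enough to use bounded solutions of the adjoint problem as test functions, and Theorem \ref{T1} follows.

Polynomials of degree $m$ resolve velocities at scale $h=m^{-1/2}$, which corresponds to scale $h^3$ in $x$. A barrier shows that the incoming flux of $u^2$ at distance $h^3$ from the wall is $O(h^3)$. The energy estimate converts this into half an $x$-derivative for $\nabla_vu$, in the spirit of Savar\'e's translation argument for elliptic equations \cite{Sa}. We then average $u$ inwards at scale $h^3$ and truncate its Hermite expansion smoothly. The result solves \eqref{ibvp} up to a residual of size $h^{3/2}$, which gives Theorem \ref{T2}. No higher $v$-derivative of $u$ is used.

Theorem \ref{T3} follows from a matching lower barrier. Theorem \ref{T4} holds because the scheme does not see that small teeth of the boundary shade one another.

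\subsection{Organization of the paper}
Section \ref{sec:pre} treats smooth truncations and traces, and Section \ref{sec:hyp} treats the system \eqref{galerkin}. Theorem \ref{T1} is proved in Section \ref{sec:T1}. Section \ref{sec:graz} contains the barriers. Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections \ref{sec:T2}, \ref{sec:T3} and \ref{sec:T4}.

\section{Preliminaries}\label{sec:pre}

In Sections \ref{sec:pre}--\ref{sec:T1}, $D$ may be any bounded Lipschitz open set.

\subsection{Operators and their adjoints}
The eigenspace of $N$ with eigenvalue $k$ is spanned by the Hermite polynomials of degree $k$. The operator $\partial_{v_i}$ maps eigenspace $k+1$ to eigenspace $k$ with norm at most $\sqrt{k+1}$, and its adjoint in $L^2_\mu$ is $v_i-\partial_{v_i}$. Hence $\partial_{v_i}$ and $v_i$ are bounded from $H^k_\mu$ to $H^{k-1}_\mu$. The operator $Y$ reverses parity in $v$, and
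\begin{equation}\label{greenY}
(Yw,\chi)+(w,Y\chi)=(w,\chi)_{\Gamma_+}-(w,\chi)_{\Gamma_-}
\end{equation}
for $w,\chi\in H^1(D\times\R^d;\eta\otimes\mu)$. The boundary terms are finite because
\[
\|w\|_\Gamma^2\le C\|w\|_1\bigl(\|w\|+\|\nabla_xw\|\bigr).
\]
The \emph{reversal} $(t,v)\mapsto(T-t,-v)$ exchanges $P$ with $P^*$ and $\Sigma_-$ with $\Sigma_+$.

\subsection{Smooth truncation of Hermite expansions}
Fix a smooth $\vartheta:\R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. The operator $V_m=\vartheta(N/m)$ has range in $\Pm$. For $h>0$ define
\[
\omega_h(s)=h+|s|\quad(s\le0),\qquad \omega_h(s)=h(1+s/h)^{-4}\quad(s\ge0).
\]

\begin{lemma}\label{lem:V}
Let $h=m^{-1/2}$. The following hold with constants independent of $m$.
\begin{enumerate}
\item $1-V_m:H^{k+j}_\mu\to H^k_\mu$ has norm at most $C_jh^j$ for $j\ge0$.
\item $\|[Y,V_m]w\|_{-1}\le Ch^3(\|w\|_1+\|\nabla_xw\|_1)$.
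\item For every unit vector $n$ and every $w\in L^2_\mu$,
\[
\int|V_mw|^2\,\omega_h(v\cdot n)\ud\mu\le C\int|w|^2\,\omega_h(v\cdot n)\ud\mu .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is immediate. Let $\mathsf a=n\cdot\nabla_v$, so that $s:=v\cdot n=\mathsf a+\mathsf a^*$ and $[\mathsf a,\mathsf a^*]=1$. With $\Delta F(k)=F(k+1)-F(k)$ we have
\[
[\mathsf a,F(N)]=\Delta F(N)\,\mathsf a,\qquad[\mathsf a^*,F(N)]=-\mathsf a^*\Delta F(N).
\]
Take $F(k)=\vartheta(k/m)$. Both commutators have norm $O(h)$ on $L^2_\mu$, and they involve only eigenvalues $k$ with $1+k\ge m/2$. Their norms from $H^1_\mu$ to $H^{-1}_\mu$ are therefore $O(h^3)$. This gives (2).

By induction, the $k$-fold commutator $\mathrm{ad}_s^kV_m$ is a linear combination of operators $(\mathsf a^*)^i\Delta^lF(N)\mathsf a^j$ with $2l-i-j=k$. Since $\Delta^lF$ is $O(m^{-l})$ and vanishes on $[m,\infty)$, we get $\|\mathrm{ad}_s^kV_m\|\le C_kh^k$.

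Let $E_j$ be multiplication by the indicator of $\{jh\le s<(j+1)h\}$. If $X=E_jXE_l$, then
\[
\mathrm{ad}_sX=(j-l)hX+(s-jh)X-X(s-lh),
\]
so $\|\mathrm{ad}_sX\|\ge(|j-l|-2)h\|X\|$. Applying this four times gives $\|E_jV_mE_l\|\le C\jv{j-l}^{-4}$. On the $j$th strip, $\omega_h$ is comparable to $hW_j^2$, where $W_j=\jv j^{1/2}$ for $j<0$ and $W_j=\jv j^{-2}$ for $j\ge0$. Since $W_j\le C\jv{j-l}^{5/2}W_l$ and $\sum_j\jv j^{-3/2}<\infty$, Young's inequality gives (3).
\end{proof}

\subsection{Traces and comparison}
Let $\partial_-$ be the union of $\Sigma_-$ and $\{0\}\times D\times\R^d$. Let $\partial_+$ be the union of $\Sigma_+$ and $\{T\}\times D\times\R^d$. Integrals over $\partial_\pm$ use $\ud\sigma\ud t$ on the lateral part and $\ud\eta\ud\mu$ on the rest. The first lemma is standard, compare \cite{AAMN,Mi}.

\begin{lemma}\label{lem:dense}
Every $u\in\Hk$ is a limit in $\Hk$ of functions $u_k\in C_c^\infty(\R^{1+2d})$. If $u$ is bounded, has bounded support in $v$, or vanishes for small $t$, then the $u_k$ can be taken to have the same properties, uniformly in $k$.
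\end{lemma}

\begin{proof}
Replacing $P$ by $\partial_t+v\cdot\nabla_x$ gives an equivalent norm on $\Hk$. Multiplication by a cutoff function of $v/R$ commutes with this field, and it tends strongly to the identity on $H^{\pm1}_\mu$ as $R\to\infty$. So we may assume that $u$ has bounded support in $v$. By a partition of unity in $(t,x)$, we may also assume that $u$ is supported in a small patch in which the Lipschitz set $Q$ has a fixed interior cone. Convolution in $(t,x)$ that averages over this cone commutes with the field in $Q$. A final convolution in $v$ gives smooth functions. Each step preserves the additional properties.
\end{proof}

\begin{lemma}\label{lem:trace}
Restriction of smooth functions extends to a continuous linear map $\gamma$ from $\Hk$ to the measurable functions on $\partial_+\cup\partial_-$, equipped with convergence in measure. If $\beta\in C^2_b(\R)$ and $\chi\in C_b^\infty(\R^{1+2d})$, then
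\begin{multline}\label{renorm}
\int_{\partial_+}\beta(\gamma u)\chi-\int_{\partial_-}\beta(\gamma u)\chi
+\int_0^T\bigl[(\beta''(u)\nabla_vu,\chi\nabla_vu)+(\beta(u),P^*\chi)\bigr]\ud t\\
=\int_0^T(Pu,\beta'(u)\chi)\ud t .
\end{multline}
At almost every boundary point, $\gamma u$ lies between the essential lower and upper limits of $u$.
\end{lemma}

\begin{proof}
For smooth $u$, \eqref{renorm} follows from \eqref{greenY} and the identity $P\beta(u)=\beta'(u)Pu-\beta''(u)|\nabla_vu|^2$. Its volume terms are continuous in $u\in\Hk$.

Suppose that smooth functions $u_k$ tend to $0$ in $\Hk$, and take $\beta(s)=s^2/(1+s^2)$. Then
\[
\int_{\partial_+}\beta(u_k)\chi-\int_{\partial_-}\beta(u_k)\chi\to0
\]
for every smooth $\chi$. Since $0\le\beta\le1$, the same holds by density for every integrable $\chi$. Taking $\chi=\pm1$ on $\partial_\pm$ shows that $u_k\to0$ in measure on the boundary. Lemma \ref{lem:dense} now gives $\gamma$ and \eqref{renorm}.

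Suppose that $u\le a$ in the part of $Q\times\R^d$ inside some ball. Take $\chi$ supported in the ball, and take $\beta$ zero on $(-\infty,a]$ and positive elsewhere. The volume terms in \eqref{renorm} vanish, so $\gamma u\le a$ a.e.\ in the ball. The last claim follows by using countably many balls and rational $a$, for both $u$ and $-u$.
\end{proof}

If $u$ is bounded, we may take $\beta(s)=s$ on its range. This gives Green's formula
\begin{equation}\label{green}
\int_{\partial_+}\gamma u\,\chi-\int_{\partial_-}\gamma u\,\chi=\int_0^T\bigl[(Pu,\chi)-(u,P^*\chi)\bigr]\ud t .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $w\in\Hk$ with $Pw\in L^2(Q;L^2_\mu)$. If $Pw\le0$ a.e.\ on $\{w>0\}$ and $\gamma w\le0$ on $\partial_-$, then $w\le0$.
\end{lemma}

\begin{proof}
Let $\beta(s)=s_+-\arctan s_+$ and $\beta_k=k\arctan(\beta/k)$. Then $\beta_k'\ge0$ and $\beta_k''\ge-1/k$. With $\chi=e^{-t}$, \eqref{renorm} gives
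\[
\int_0^T(\beta_k(w),e^{-t})\ud t\le k^{-1}\int_0^T\|\nabla_vw\|^2\ud t .
\]
Now let $k\to\infty$.
\end{proof}

We shall also use the lemma locally. Suppose that its hypotheses hold within a bounded open set $\mathcal O\subset\R^{1+2d}$, and that $w\le0$ outside a compact subset of $\mathcal O$. Apply the lemma to $\zeta w$, where $0\le\zeta\in C_c^\infty(\mathcal O)$ equals $1$ near that compact set. It follows that $w\le0$ in $\mathcal O$.

\section{The associated hyperbolic system}\label{sec:hyp}

We use the following theorem of Smith \cite{Sm}. If a homogeneous first order system $\mathcal A$ with constant coefficients has injective symbol at every $\xi\in\mathbb C^d\setminus\{0\}$, then $\|w\|_{H^1}\le C(\|\mathcal Aw\|_{L^2}+\|w\|_{L^2})$ on every bounded Lipschitz domain. Multiplication by $v\cdot\xi$ is injective on complex polynomials. Therefore
\begin{equation}\label{korn}
\|\nabla_xw\|\le C_m(\|Yw\|+\|w\|),\qquad w\in H^1(D;\Pm^\flat).
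\end{equation}
The size of $C_m$ will play no role.

On the space $\mathcal V_m=H^1(D;\Pm^\flat)\oplus L^2(D;\Pm^\sharp)$ define, as in \cite{ES12},
\[
a(w,\chi)=(\nabla_vw,\nabla_v\chi)+(Yw^\flat,\chi^\sharp)-(w^\sharp,Y\chi^\flat)+(w^\flat,\chi^\flat)_\Gamma .
\]
We have $(w,\chi)_{\Gamma_+}=(w,\chi)_{\Gamma_-}$ for functions of equal parity, and $(w,\chi)_{\Gamma_+}=-(w,\chi)_{\Gamma_-}$ for functions of opposite parity. Together with \eqref{greenY}, this gives
\begin{align}
a(w,\chi)&=((N+Y)w,\chi)+2(w,\chi^\flat)_{\Gamma_-}&&\text{if }w\in H^1(D;\Pm),\label{a1}\\
a(w,\chi)&=(w,(N-Y)\chi)+2(w^\flat,\chi)_{\Gamma_+}&&\text{if }\chi\in H^1(D;\Pm).\label{a2}
\end{align}
By \eqref{a1}, the variational form of \eqref{galerkin} is
\begin{equation}\label{var}
(\partial_tu_m,\chi)+a(u_m,\chi)=(f,\chi)+2(\phi,\chi^\flat)_{\Gamma_-}\quad(\chi\in\mathcal V_m),\qquad u_m(0)=\Pi_mg .
\end{equation}
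A \emph{strong solution} is a function in $H^1(0,T;L^2(D;\Pm))\cap L^2(0,T;\mathcal V_m)$ that satisfies \eqref{var} for a.e.\ $t$. By \eqref{a1}, every $w\in H^1(Q;\Pm)$ is a strong solution with data $(Pw,w(0),w|_{\Sigma_-})$.

\subsection{Uniform energy estimates}
The next proof adapts the modified energy of Dolbeault, Mouhot and Schmeiser \cite{DMS}. For Hermite schemes without boundary, see \cite{BF}.

\begin{proposition}\label{prop:stab}
Put $\mathcal F^2=\|f\|_{-1}^2+\|\phi\|_{\Gamma_-}^2$. Every strong solution satisfies
\begin{multline}\label{stab}
\|u_m(t)\|^2+\int_0^te^{-c_0(t-\tau)}\bigl(\|u_m\|_1^2+\|u_m^\flat\|_\Gamma^2\bigr)\ud\tau\\
\le Ce^{-c_0t}\|g\|^2+C\int_0^te^{-c_0(t-\tau)}\mathcal F^2\ud\tau .
\end{multline}
The constants $c_0,C>0$ depend only on $U$, on a ball containing $\overline D$, and on a bound for the trace operator of $H^1(D)$.
\end{proposition}

\begin{proof}
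Let $\mathcal D^2=\|\nabla_vu_m\|^2+\|u_m^\flat\|_\Gamma^2$. Testing \eqref{var} with $u_m$ gives
\begin{equation}\label{denergy}
\tfrac12\partial_t\|u_m\|^2+\mathcal D^2=(f,u_m)+2(\phi,u_m^\flat)_{\Gamma_-}.
\end{equation}
Put $\varrho=\int u_m\ud\mu$ and $j=\int vu_m\ud\mu$. The Gaussian Poincar\'e inequality gives $\|u_m-\varrho\|\le\mathcal D$.

Let $\Delta^{-1}$ be the inverse Dirichlet Laplacian on the ball, and set
\[
B\varrho=e^U\nabla\Delta^{-1}(1_De^{-U}\varrho),\qquad B^*j=-\Delta^{-1}\operatorname{div}(1_Dj).
\]
These operators are adjoint in $L^2_\eta(D)$, and both map $L^2(D)$ to $H^1(D)$. The quantity $\mathcal I=(j,B\varrho)$ satisfies $\partial_t\mathcal I=(\partial_tu_m,\chi)$ with $\chi=v\cdot B\varrho+B^*j$. This $\chi$ has norm at most $C\|u_m\|$ in $H^1(D;\mathcal P_1)$, and
\[
\int(Y-N)\chi\ud\mu=e^U\operatorname{div}(e^{-U}B\varrho)=\varrho .
\]
Hence \eqref{var} and \eqref{a2} give
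\[
\partial_t\mathcal I\ge\|\varrho\|^2-C\|u_m\|(\mathcal D+\mathcal F)\ge\tfrac12\|u_m\|^2-C(\mathcal D^2+\mathcal F^2).
\]
For small $\eps$, the quantity $\mathcal H=\|u_m\|^2-\eps\mathcal I$ is comparable to $\|u_m\|^2$. By \eqref{denergy} it satisfies $\partial_t\mathcal H+c(\|u_m\|^2+\mathcal D^2)\le C\mathcal F^2$. Integrating proves \eqref{stab}.
\end{proof}

\subsection{Well-posedness for the hyperbolic system}

\begin{proposition}\label{prop:wp}
Strong solutions exist for a dense set of admissible data.
\end{proposition}

\begin{proof}
Let $F\in\mathcal V_m^*$, and let $F^\sharp$ represent its restriction to $L^2(D;\Pm^\sharp)$. Since $Yw^\flat$ takes values in $\Pm^\sharp$, the equation $(w,\chi)+a(w,\chi)=F(\chi)$ is equivalent to $w^\sharp=(1+N)^{-1}(F^\sharp-Yw^\flat)$ together with
\begin{multline*}
((1+N)w^\flat,\chi^\flat)+((1+N)^{-1}Yw^\flat,Y\chi^\flat)+(w^\flat,\chi^\flat)_\Gamma\\
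=F(\chi^\flat)+((1+N)^{-1}F^\sharp,Y\chi^\flat).
\end{multline*}
This is uniquely solvable by \eqref{korn} and the Lax--Milgram lemma. As $a(w,w)\ge0$, the operator defined by $a$ on $L^2(D;\Pm)$ is maximal accretive.

Now let $f$ and $g$ be smooth with compact support in the interior, and let $\phi\in C_c^\infty((0,T);L^2(\Gamma_-))$. Let $w(t)$ solve the problem above with $F(\chi)=2(\phi(t),\chi^\flat)_{\Gamma_-}$. Then $u_m-w$ must solve \eqref{var} with zero inflow and source $f+w-\partial_tw$. The Hille--Yosida theorem provides a strong solution of that problem.
\end{proof}

For general admissible data, we define $u_m$ and its boundary value $u_m^\flat\in L^2(\Sigma)$ by continuous extension, using \eqref{stab}. This agrees with the strong solution whenever one exists, and \eqref{stab} remains valid.

\begin{remark}\label{rem:avg}
Let $f=\phi=0$ and $\zeta\in C^1[0,T]$. Then $W=\int_0^T\zeta u_m\ud t$ belongs to $\mathcal V_m$, the trace of $W^\flat$ is $\int_0^T\zeta u_m^\flat\ud t$, and
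\[
a(W,\chi)=\int_0^T\zeta'\,(u_m,\chi)\ud t-\bigl[\zeta\,(u_m,\chi)\bigr]_0^T\qquad(\chi\in\mathcal V_m).
\]
This is clear for strong solutions. Taking $\chi=\chi^\sharp$ gives $\|YW^\flat\|\le C(m,\zeta,T)\sup_t\|u_m\|$. By \eqref{korn}, the statements therefore pass to the limit.
\end{remark}

\section{Proof of Theorem \ref{T1} and Corollary \ref{cor:stat}}\label{sec:T1}

Let $\mathcal W=\{u\in\Hk:\gamma u\in L^2(\partial_-)\}$. We give it the seminorm
\[
[u]^2=\int_0^T\|Pu\|_{-1}^2\ud t+\int_{\partial_-}|\gamma u|^2 .
\]

\emph{Step 1: an a priori estimate.}
Let $u\in\mathcal W$. In \eqref{renorm} take $\chi=e^{-\lambda t}$ and $\beta_k(s)=s^2/(1+s^2/k^2)$. The functions $\beta_k$ increase to $s^2$, and $\beta_k''\to2$ boundedly. In the limit,
\[
\int_{\partial_+}|\gamma u|^2\chi+\int_0^T\bigl(2\|\nabla_vu\|^2+\lambda\|u\|^2\bigr)\chi\ud t=\int_{\partial_-}|\gamma u|^2\chi+2\int_0^T(Pu,u)\chi\ud t .
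\]
With $\lambda=2$ we obtain
\begin{equation}\label{apriori}
\|u\|_{\Hk}+\|\gamma u\|_{L^2(\partial_+)}\le C[u].
\end{equation}
By Lemma \ref{lem:trace}, $\mathcal W$ is therefore a Hilbert space.

\emph{Step 2: bounded data.}
Suppose $|f|,|g|,|\phi|\le M$. We add viscosity, as in \cite{AH,Zh}. The form
\[
a_\eps(w,\chi)=\eps(\nabla_xw,\nabla_x\chi)+(\nabla_vw,\nabla_v\chi)+(Yw,\chi)+(w,\chi)_{\Gamma_-}
\]
is bounded on $H^1(D\times\R^d;\eta\otimes\mu)$. By \eqref{greenY},
\[
a_\eps(w,w)=\eps\|\nabla_xw\|^2+\|\nabla_vw\|^2+\tfrac12\|w\|_\Gamma^2 .
\]
The variational theory of parabolic equations gives $u_\eps$ with $u_\eps(0)=g$ and
\[
(\partial_tu_\eps,\chi)+a_\eps(u_\eps,\chi)=(f,\chi)+(\phi,\chi)_{\Gamma_-}.
\]
Testing with $u_\eps$ bounds $\sqrt\eps\,\nabla_xu_\eps$ and $\nabla_vu_\eps$ in $L^2$. Testing with $(\pm u_\eps-M(1+t))_+$ gives $|u_\eps|\le M(1+T)$.

Take weak limits of $u_\eps$ and of its trace on $\partial_+$. We obtain a bounded $u\in\Hk$ with $Pu=f$. It satisfies \eqref{green} with $\gamma u$ replaced by $(g,\phi)$ on $\partial_-$ and by a bounded function on $\partial_+$. It also satisfies \eqref{green} itself, and $\partial_+$ and $\partial_-$ are disjoint. Hence $\gamma u=(g,\phi)$ on $\partial_-$. If $g=\phi=0$ and $f$ vanishes for small $t$, then so does $u$.

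\emph{Step 3: general data.}
The map $u\mapsto(Pu,\gamma u|_{\partial_-})$ is an isometry from $\mathcal W$ to the admissible data. Its range is closed by Step 1 and dense by Step 2. So it is onto, and bounded functions are dense in $\mathcal W$.

If $u$ is bounded, the approximations in Lemma \ref{lem:dense} converge boundedly in measure on the boundary, and hence in $\mathcal W$. Thus $C_c^\infty(\R^{1+2d})$ is dense in $\mathcal W$. For smooth $u$, the energy identity on $(0,t)$ gives $\sup_t\|u(t)\|\le C[u]$. By density, every $u\in\mathcal W$ is continuous in time with values in $L^2_\eta(L^2_\mu)$ and satisfies \eqref{green}. This proves existence. Step 1 with $\lambda=0$ gives \eqref{energy}.

\emph{Step 4: uniqueness.}
Let $u$ be any weak solution with zero data, and let $F\in C_c^\infty(Q\times\R^d)$. By Step 2 and reversal, there is a bounded $\psi$ with $P^*\psi=F$ that has zero trace on $\partial_+$ and vanishes for $t$ near $T$. Let $\psi_R$ be its product with a cutoff function of $v/R$.

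By Lemmas \ref{lem:dense} and \ref{lem:trace}, there are test functions $\chi_k$ with $P^*\chi_k\to P^*\psi_R$ in $L^2(Q;H^{-1}_\mu)$ and $\chi_k\to0$ in measure on $\Sigma_+$. They are uniformly bounded and have uniformly bounded supports in $v$. Dominated convergence gives $\int_0^T(u_+,\chi_k)_{\Gamma_+}\ud t\to0$. Hence $\int_0^T(u,P^*\psi_R)\ud t=0$. Letting $R\to\infty$, as in the proof of Lemma \ref{lem:dense}, we find $\int_0^T(u,F)\ud t=0$. So $u=0$, and then $u_+=0$.

\emph{Step 5: convergence.}
If $w\in H^1(Q;\Pm)$, then $u_m-w$ is the Galerkin approximation of $u-w$. By \eqref{stab}, \eqref{apriori} and Step 3,
\[
\|u-u_m\|_{E(0,T)}\le C\inf_{w\in H^1(Q;\Pm)}[u-w].
\]
For tempered $\chi$ we have $P(1-V_m)\chi=(1-V_m)P\chi-[Y,V_m]\chi$. So Lemma \ref{lem:V}(1),(2) gives
\begin{equation}\label{smoothres}
[\chi-V_m\chi]\le C_\chi m^{-1}.
\end{equation}
Since $C_c^\infty$ is dense in $\mathcal W$, the infimum tends to zero. This proves Theorem \ref{T1}. \qed

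\medskip
We record two consequences. First, letting $m\to\infty$ shows that \eqref{stab} holds for $u$, with the same constants. Second, \eqref{green} extends by density to $\chi\in H^1(Q;\Pm)$, and by parity
\[
(u,\chi)_{\Gamma_+}-(u,\chi)_{\Gamma_-}=2(u^\flat,\chi)_{\Gamma_+}-2(\phi,\chi^\flat)_{\Gamma_-}.
\]
Comparing with \eqref{var} and \eqref{a2}, we see that $e=u-u_m$ satisfies
\begin{equation}\label{orth}
(e(T),\chi(T))+\int_0^T\bigl[(e,P^*\chi)+2(e^\flat,\chi)_{\Gamma_+}\bigr]\ud t=0,\qquad\chi\in H^1(Q;\Pm).
\end{equation}

\subsection{Proof of Corollary \ref{cor:stat}}
Let $u$ solve \eqref{ibvp} with data $(e^{\lambda t}f,g,e^{\lambda t}\phi)$, and put $S_tg=e^{-\lambda t}u(t)$. The maps $S_t$ form an affine semigroup on $L^2_\eta(L^2_\mu)$. By \eqref{stab}, $S_t$ is a strict contraction for large $t$. Since the maps commute, they have exactly one common fixed point $w$.

The solution with $g=w$ is $e^{\lambda t}w$. Test it with $\zeta(t)e^{-\lambda t}\chi(x,v)$, where $\zeta\in C_c^\infty(0,T)$ has integral one. This gives the stationary equation with $w_+=\int\zeta e^{-\lambda t}u_+\ud t$. Conversely, any stationary solution $w$ yields the weak solution $e^{\lambda t}w$, so it is a common fixed point. The equation determines $w_+$ from $w$. Continuity follows from the closed graph theorem. \qed

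\section{Estimates near the grazing set}\label{sec:graz}

In this section $D$ satisfies \eqref{G}, $f$ and $g$ are tempered, and $\phi=0$. By H\"ormander's theorem \cite{Ho}, $u$ is smooth in $(0,\infty)\times D\times\R^d$. The letter $\nu$ denotes a sufficiently small positive constant if $f=0$, and $\nu=0$ otherwise. The exponent $q$ may increase from line to line.

\begin{lemma}\label{lem:growth}
There are $C$ and $q$ such that $|u|\le Ce^{-\nu t}\jv v^q$.
\end{lemma}

\begin{proof}
Let $k=1+\max_{\overline D}|\nabla U|$. Then
\[
-Pe^{k(x_1-v_1)}=(k^2-k\partial_1U)e^{k(x_1-v_1)}\ge e^{k(x_1-v_1)} .
\]
Also, $Pe^{|v|^2/4}\ge e^{|v|^2/4}$ for large $|v|$. Choose first $\eps$ small and then $A$ large. The function $\Phi_1=A+\eps e^{|v|^2/4}-e^{k(x_1-v_1)}$ then satisfies $\Phi_1\ge1$ and $P\Phi_1\ge c\Phi_1$. Hence $P\log\Phi_1\ge c$.

For $q\ge2$ we have $P\jv v^q\ge\jv v^q-C$. So for large $A'$, the function $\Phi=\jv v^q+A'\log\Phi_1$ is comparable to $\jv v^q$ and satisfies $P\Phi\ge c\Phi$. Apply Lemma \ref{lem:comp} to $\pm u-Ce^{-\nu t}\Phi$, with $q$ and $C$ large.
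\end{proof}

\subsection{One-dimensional barriers}
Let $L_0=\partial_s^2+s\partial_y$ on $\{y>0\}$, and let $\mathcal R=(0,20]\times[-20,20]$. The function $\Theta$ below is, up to a constant, the harmonic function of integrated Brownian motion from \cite{GJW}. It also underlies the regularity theory in \cite{HJV,KW}.

\begin{lemma}\label{lem:profile}
There are $\eps_0>0$ and smooth functions $H_\pm$ on $\{y>0\}$ such that, on $\mathcal R$,
\begin{gather*}
\pm L_0H_\pm+\eps_0|\partial_sH_\pm|\le-\eps_0,\\
0\le H_+\le C\frac{(y^{1/3}+s_+)^{1/2}}{(1+s_-y^{-1/3})^2}+\frac{Cy}{y^{1/3}+|s|},\\
cs_+^{1/2}-Cy^{2/3}\le H_-\le C(y^{1/3}+s_+)^{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
The function $A(r)=\operatorname{Ai}(12^{-2/3}r^2)$ is positive and solves $A''=A'/r+r^4A/36$. By the asymptotics of the Airy function, it is comparable to $\jv r^{-1/2}e^{-|r|^3/18}$. Put
\[
F(r)=\int_{-\infty}^re^{\tau^3/18}A(\tau)\ud\tau=e^{r^3/18}\Bigl(rA(r)-\frac{6A'(r)}r\Bigr).
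\]
The second equality is checked by differentiation, and it gives $F''=\frac{r^2}3F'-\frac r6F$. Hence $\Theta=y^{1/6}F(sy^{-1/3})$ solves $L_0\Theta=0$. Moreover,
\[
cs_+^{1/2}\le\Theta\le C(y^{1/3}+s_+)^{1/2}(1+s_-y^{-1/3})^{-2}.
\]

Let $\Upsilon=y(y^2+s^6)^{-1/6}$. The function $L_0\Upsilon$ is invariant under $(y,s)\mapsto(\lambda^3y,\lambda s)$. It is continuous on $\{y\ge0\}\setminus\{0\}$ and equals $-1$ on $\{y=0,\ s<0\}$. So it is bounded, and there is $R$ such that $L_0\Upsilon\le-1/2$ where $s\le-Ry^{1/3}$. On the rest of $\mathcal R$,
\[
\partial_s\Theta=y^{-1/6}F'(sy^{-1/3})\ge c(y^{1/3}+|s|)^{-1/2}\ge c'>0 .
\]
Define $H_+=K(1-e^{-\Theta})+\Upsilon$ and $H_-=K(e^\Theta-1)-\Upsilon$. Since $\Theta$ is bounded on $\mathcal R$, for large $K$ we have
\[
\pm L_0H_\pm=-Ke^{\mp\Theta}|\partial_s\Theta|^2+L_0\Upsilon\le-\tfrac12\bigl(1+|\partial_s\Theta|^2\bigr).
\]
Finally, $\partial_s\Upsilon$ is bounded on $\mathcal R$, so $|\partial_sH_\pm|\le C(1+|\partial_s\Theta|^2)$.
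\end{proof}

\subsection{A pointwise bound}
We use two computations. First, let $y(x)$ be a $C^2$ function with $|\nabla y|=1$. Put $s=-v\cdot\nabla y$ and $b=(v-\nabla U)\cdot\nabla y+v\cdot\nabla^2y\,v$. Then $Py=-s$, and
\begin{equation}\label{chain}
-P\bigl[H(y/\lambda^3,s/\lambda)\bigr]=\lambda^{-2}\bigl(L_0H+\lambda b\,\partial_sH\bigr)(y/\lambda^3,s/\lambda).
\end{equation}
Second, for $\bar z=(\bar t,\bar x,\bar v)$ and $0<\lambda\le\jv{\bar v}^{-1}$, let
\[
\Lambda_{\bar z}=\frac{(t-\bar t)^2}{\lambda^4}+\frac{|v-\bar v|^2}{\lambda^2}+\frac{|x-\bar x-(t-\bar t)\bar v|^2}{\lambda^6},\qquad\mathcal O_{\bar z}=\{\Lambda_{\bar z}<4\}.
\]
Direct differentiation gives a constant $C_1=C_1(D,U)$ such that
\begin{equation}\label{Lambda}
|P\Lambda_{\bar z}|\le C_1\lambda^{-2}\quad\text{in }\mathcal O_{\bar z}.
\end{equation}
Here and below, inequalities in $\mathcal O_{\bar z}$ refer to points with $x\in\overline D$.

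For $x_0\in\partial D$ with $r(x_0)>0$, put $\theta=\min\{t,r(x_0)\}$, $s_0=v\cdot n(x_0)$ and
\[
\mathcal B_h(t,x_0,v)=\theta^{-1/4}\frac{(h+(s_0)_+)^{1/2}}{(1+(s_0)_-/h)^2}+\min\Bigl\{1,\frac{h^3}{\theta(h+|s_0|)}\Bigr\}.
\]

\begin{proposition}\label{prop:point}
There are $C$ and $q$ such that, for all $0<h\le1$ and all $x\in D$ with $|x-x_0|\le h^3$,
\[
|u(t,x,v)|\le Ce^{-\nu t}\jv v^q\,\mathcal B_h(t,x_0,v).
\]
\end{proposition}

\begin{proof}
Call the point $\bar z=(\bar t,\bar x,\bar v)$. If $r(x_0)<2h^3$, then $\mathcal B_h\ge1/(4\jv{\bar v})$ and Lemma \ref{lem:growth} applies. So assume $r(x_0)\ge2h^3$. Let
\[
\lambda=\eps\,\theta^{1/2}\jv{\bar v}^{-2},\qquad y(x)=\bigl|x-x_0-n(x_0)/\kappa\bigr|-1/\kappa+h^3,
\]
where $\eps$ is small and depends only on $D$, $U$ and $\kappa$.

In $\mathcal O=\mathcal O_{\bar z}$ we have $t>0$ and $|x-\bar x|\le4\lambda^2\jv{\bar v}<r(x_0)/2$. Thus $x$ lies outside the exterior ball, so $y\ge h^3$ and $|\nabla^2y|\le\kappa$. Write $\bar y\in[h^3,2h^3]$ and $\bar s$ for the values of $y$ and $s$ at $\bar z$. Outside the ball, $\nabla y$ is $\kappa$-Lipschitz and
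\[
y(x)\le\bar y+\nabla y(\bar x)\cdot(x-\bar x)+\tfrac\kappa2|x-\bar x|^2 .
\]
For small $\eps$, it follows that in $\mathcal O$
\begin{equation}\label{box}
|s-\bar s|\le3\lambda,\qquad y\le2h^3+2\lambda^2|\bar s|+3\lambda^3,\qquad\lambda|b|\le\eps_0 .
\end{equation}

Let $M=\sup_{\mathcal O}(|u|+|f|)$. By Lemma \ref{lem:growth}, $M\le Ce^{-\nu\bar t}\jv{\bar v}^q$. Suppose that $\Psi\ge0$ is smooth and $P\Psi\ge\lambda^{-2}$ in $\mathcal O$. By \eqref{Lambda}, $\Phi=\Lambda_{\bar z}+(C_1+1)\Psi$ satisfies $P\Phi\ge1$. Also $\Phi\ge0$, and $\Phi\ge1$ where $\Lambda_{\bar z}\ge1$. The local form of Lemma \ref{lem:comp} gives $|u|\le M\Phi$ in $\mathcal O$. Hence
\[
|u(\bar z)|\le(C_1+1)M\,\Psi(\bar z).
\]

If $\bar s\le-\max\{6\lambda,h\}$, then $s\le\bar s/2$ in $\mathcal O$, and we take $\Psi=2y/(\lambda^2|\bar s|)$. If $|\bar s|\le6\lambda$ and $h\le\lambda$, then $(y/\lambda^3,s/\lambda)\in\mathcal R$ by \eqref{box}. In that case \eqref{chain} allows us to take $\Psi=\eps_0^{-1}H_+(y/\lambda^3,s/\lambda)$. Since also $|u(\bar z)|\le M$, both cases give
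\[
|u(\bar z)|\le CM\Bigl[\lambda^{-1/2}\frac{(h+\bar s_+)^{1/2}}{(1+\bar s_-/h)^2}+\min\Bigl\{1,\frac{h^3}{\lambda^2(h+|\bar s|)}\Bigr\}\Bigr].
\]
In the remaining cases, either $\bar s>6\lambda$, or $h>\lambda$ and $|\bar s|\le6h$. The bracket is then at least $1/7$, so the inequality holds trivially.

Finally, $|\bar s-\bar v\cdot n(x_0)|\le\kappa h|\bar v|$. Replacing $\bar s$ by $\bar v\cdot n(x_0)$ and $\lambda$ by $\theta^{1/2}$ therefore costs only a power of $\jv{\bar v}$.
\end{proof}

\begin{lemma}\label{lem:flux}
For every $q$ there is $C$ such that, for all $t_0\ge0$ and $0<h\le1$,
\[
\int_{t_0}^{t_0+1}\!\!\int_{\partial D}\int_{\R^d}\mathcal B_h^2\;\omega_h(v\cdot n)\,\jv v^q\ud\mu\ud S\ud t\le Ch^3 .
\]
\end{lemma}

\begin{proof}
By \eqref{G}, the set $\{\theta<\delta\}$ has $\ud S\ud t$-measure at most $C\delta$ for all $\delta>0$. Hence
\[
\iint\theta^{-1/2}\ud S\ud t\le C,\qquad\iint\min\{1,\delta/\theta\}^2\ud S\ud t\le C\delta .
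\]
Under the measure $\jv v^q\ud\mu$, the variable $s_0$ has a bounded density. The first term of $\mathcal B_h$ therefore contributes at most
\[
C\int_\R\omega_h(s)\,(h+s_+)\,(1+s_-/h)^{-4}\ud s=C'h^3 .
\]
The second term contributes at most $Ch^3$, since $\omega_h(s)\le h+|s|$ and the density of $s_0$ is bounded by a fixed integrable function.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec:T2}

We keep the assumptions of Section \ref{sec:graz} for the moment. For each of our norms $\|\cdot\|_*$ in $(x,v)$, let
\[
\tn w_*=\sup_{t\ge0}e^{\nu t}\Bigl(\int_t^{t+1}\|w\|_*^2\ud\tau\Bigr)^{1/2}.
\]
Suppose $\nu\le c_0/4$. Summing over unit intervals in \eqref{stab} shows that, for any data $(\tilde f,\tilde g,\tilde\phi)$, the exact solution $z$ satisfies
\begin{equation}\label{stab2}
\tn z_1+\sup_{t\ge0}e^{\nu t}\|z\|_{E(t,t+1)}\le C\bigl(\tn{\tilde f}_{-1}+\|\tilde g\|+\tn{\tilde\phi}_{\Gamma_-}\bigr).
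\end{equation}
The same estimate holds for its Galerkin approximations.

Put $\Delta_\xi u(t,x,v)=u(t,x+\xi,v)-u(t,x,v)$ and $D_\xi=D\cap(D-\xi)$.

\begin{lemma}\label{lem:transl}
For small $|\xi|$ we have $\tn{1_{D_\xi}\Delta_\xi u}_1\le C|\xi|^{1/2}$.
\end{lemma}

\begin{proof}
Near each point of $\partial D$, the sets $D$ and $D-\xi$ are Lipschitz epigraphs in the same coordinates. So the sets $D_\xi$ are uniformly Lipschitz, and \eqref{stab2} holds in $D_\xi$ with constants independent of $\xi$. We apply it to $\Delta_\xi u$. The initial value is $\Delta_\xi g$, and the source is
\[
P\Delta_\xi u=\Delta_\xi f+(\Delta_\xi\nabla U)\cdot(\nabla_vu)(t,x+\xi,v).
\]
Both are $O(|\xi|)$ in the required norms.

It remains to estimate the inflow. Let $h^3=2|\xi|$. For a.e.\ $x\in\partial D_\xi$, one of the points $x_0\in\{x,x+\xi\}$ lies on $\partial D$ and has $r(x_0)>0$, and $n(x_0)$ is the normal of $D_\xi$ at $x$. If $x'\in D_\xi$ is close to $x$, then both $x'$ and $x'+\xi$ are within $h^3$ of $x_0$. Proposition \ref{prop:point} and the last claim of Lemma \ref{lem:trace} give
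\[
|\gamma\Delta_\xi u(t,x,v)|\le Ce^{-\nu t}\jv v^q\,\mathcal B_h(t,x_0,v).
\]
On the inflow set we have $|v\cdot n|\le\omega_h(v\cdot n)$. By Lemma \ref{lem:flux}, the inflow therefore has norm at most $Ch^{3/2}$.
\end{proof}

\begin{proposition}\label{prop:res}
For every $m$ there is a function $w$, belonging to $H^1(Q;\Pm)$ for all $T$, such that
\[
\tn{Pw-f}_{-1}+\|w(0)-g\|+\tn w_{\Gamma_-}\le Cm^{-3/4}.
\]
\end{proposition}

\begin{proof}
We may assume that $m$ is large. Let $h=m^{-1/2}$ and $\delta=h^3$. Since $D$ is Lipschitz, there are finitely many nonnegative $\zeta_i\in C_c^\infty(\R^d)$ with $\sum_i\zeta_i=1$ on $\overline D$, and open cones $K_i$, such that $x+\xi\in D$ whenever $x\in\overline D\cap\operatorname{supp}\zeta_i$ and $\xi\in K_i$ is small. Choose nonnegative $\rho_i\in C_c^\infty(K_i\cap B(0,1))$ with integral one, and set
\[
Ju(t,x,v)=\sum_i\zeta_i(x)\int\rho_i(\xi)\,u(t,x+\delta\xi,v)\ud\xi,\qquad w=V_mJu .
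\]

We have $Ju-u=\sum_i\int\rho_i\,\zeta_i\Delta_{\delta\xi}u\ud\xi$ and
\[
P(\zeta_i\Delta_{\delta\xi}u)=\zeta_iP\Delta_{\delta\xi}u+(v\cdot\nabla\zeta_i)\Delta_{\delta\xi}u .
\]
Lemma \ref{lem:transl} therefore gives $\tn{PJu-f}_{-1}\le C\delta^{1/2}$. Since $\sum_i\nabla\zeta_i=0$ in $D$ and $\int\nabla\rho_i=0$, we also have
\[
\nabla_xJu=\sum_i\int\bigl(\rho_i\nabla\zeta_i-\delta^{-1}\zeta_i\nabla\rho_i\bigr)\Delta_{\delta\xi}u\ud\xi .
\]
Hence $\tn{Ju}_1+\tn{\nabla_xJu}_1\le C\delta^{-1/2}$. In particular, $\partial_tJu=(P-Y-N)Ju$ lies in $L^2(Q;H^{-1}_\mu)$, so $w\in H^1(Q;\Pm)$.

Now write
\[
Pw-f=V_m(PJu-f)+(V_m-1)f+[Y,V_m]Ju .
\]
By Lemma \ref{lem:V}(1),(2),
\[
\tn{Pw-f}_{-1}\le C\bigl(\delta^{1/2}+h^2+h^3\delta^{-1/2}\bigr)\le Ch^{3/2}.
\]
Next, $\|w(0)-g\|\le\|Jg-g\|+\|(1-V_m)g\|\le Ch^2$.

Finally, Proposition \ref{prop:point} gives $|Ju|\le Ce^{-\nu t}\jv v^q\mathcal B_h$ on $\Sigma$. By Lemma \ref{lem:V}(3) and Lemma \ref{lem:flux}, $\tn w_{\Gamma_-}^2\le Ch^3$.
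\end{proof}

We can now prove the theorem. The functions $u-w$ and $u_m-w$ are the exact and Galerkin solutions for the data $(f-Pw,\,g-w(0),\,-w|_{\Sigma_-})$. So \eqref{stab2} and Proposition \ref{prop:res} give the first estimate when $\phi=0$.

For general $\phi$, write $u=\phi+(u-\phi)$. The second summand has tempered data and zero inflow. For the first, use $w=V_m\phi$, and note that \eqref{smoothres} holds uniformly on unit time intervals.

For the second estimate, fix $T>0$. Let $w$ be given by Proposition \ref{prop:res} for source $0$ and initial value $\psi(x,-v)$. Insert $\chi(t,x,v)=w(T-t,x,-v)$ in \eqref{orth} to get
\[
(e(T),\psi)=(e(T),\psi-\chi(T))-\int_0^T\bigl[(e,P^*\chi)+2(e^\flat,\chi)_{\Gamma_+}\bigr]\ud t .
\]
Here $\|\psi-\chi(T)\|\le Cm^{-3/4}$. On the interval $(T-k-1,T-k)$, the norms of $P^*\chi$ and $\chi|_{\Sigma_+}$ are at most $Ce^{-ck}m^{-3/4}$. Using the first estimate and summing over $k$, we obtain the bound $Cm^{-3/2}$. When $f=\phi=0$, the sum carries an additional factor $(1+T)e^{-cT}$, and we decrease $c$. \qed

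\section{Proof of Theorem \ref{T3} and Corollary \ref{cor:exit}}\label{sec:T3}

Near a $C^2$ part of $\partial D$, we now take $y=\operatorname{dist}(x,\partial D)$ and $s=-v\cdot\nabla y$.

\begin{lemma}\label{lem:pos}
Let $u$ be as in Theorem \ref{T3}. Then $u>0$ in $(0,\infty)\times D\times\R^d$. If $\bar z\in\Sigma_+$ and $\partial D$ is $C^2$ near $\bar x$, then $u$ is bounded below by a positive constant near $\bar z$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:comp} gives $u\ge0$. By Bony's strong maximum principle \cite{Bo}, interior zeros of $u$ propagate along the flows of $\pm\partial_{v_i}$ and along the forward flow of $-\partial_t-Y-v\cdot\nabla_v$. Since $D$ is connected, these flows lead from any point at time $t_0$ to a dense subset of $(0,t_0)\times D\times\R^d$. An interior zero would therefore force $g=0$.

Now let $\bar z\in\Sigma_+$. Choose $\lambda$ so small that $s\ge\bar s/2>0$ and $t\ge\bar t/2$ in $\mathcal O_{\bar z}$. Then $\mathcal O_{\bar z}$ does not meet $\partial_-$. By \eqref{Lambda}, the function
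\[
\Phi=\tfrac12-\Lambda_{\bar z}+2C_1y/(\lambda^2\bar s)
\]
satisfies $P\Phi\le0$. The points of $\mathcal O_{\bar z}$ with $\Lambda_{\bar z}\ge1$ and $\Phi>0$ lie in a compact subset of the interior, where $u$ is bounded below. Local comparison gives $u\ge c\Phi$ in $\mathcal O_{\bar z}$, and $\Phi(\bar z)=1/2$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\partial D$ be $C^2$ near $x_*$, let $t_*>0$, and put $z_*=(t_*,x_*,0)$. Then $u\ge cs_+^{1/2}-Cy^{2/3}$ near $z_*$. Moreover, for $x$ near $x_*$, $|v|\le1$, $s\le0$ and all $t>0$,
\[
u\le Ce^{-\nu t}\min\{t,1\}^{-1/4}y^{1/6}.
\]
\end{lemma}

\begin{proof}
Increasing $\kappa$ preserves \eqref{G}, so we may assume that $r$ is bounded below near $x_*$. The upper bound is then Proposition \ref{prop:point}, with $x_0$ the boundary point nearest to $x$ and $h^3=y$.

For the lower bound, let $Z=\{\Lambda_{z_*}\le5,\ x\in\overline D\}$. Fix $\lambda$ so small that $t>0$, $y$ is $C^2$ and $\lambda|b|\le\eps_0$ on $Z$. On this set, $y\le3\lambda^3$ and $|s|\le3\lambda$. For $\bar z$ near $z_*$ we have $\mathcal O_{\bar z}\cap\{x\in\overline D\}\subset Z$. For small $\eps>0$, put
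\[
\Phi=C_1\eps_0^{-1}H_-\bigl((y+\eps)/\lambda^3,s/\lambda\bigr)-\Lambda_{\bar z}-C_2\eps^{1/6}.
\]
By \eqref{chain}, \eqref{Lambda} and Lemma \ref{lem:profile}, $P\Phi\le0$ in $\mathcal O_{\bar z}$. If $C_2$ is large, then $\Phi\le0$ on $\Sigma_-\cap\mathcal O_{\bar z}$.

If $\Lambda_{\bar z}\ge1$ and $\Phi>0$, the upper bound for $H_-$ forces $y+s_+\ge c_1$, with $c_1>0$ independent of $\bar z$ and $\eps$. The compact set $Z\cap\{y+s_+\ge c_1\}$ consists of interior points and points of $\Sigma_+$. By Lemma \ref{lem:pos}, $u$ is bounded below on it. Local comparison gives $u(\bar z)\ge c\Phi(\bar z)$, with $c$ independent of $\bar z$ and $\eps$. Now let $\eps\to0$.
\end{proof}

To prove Theorem \ref{T3}, take $t_*\in I$. Write $\|\cdot\|_{I,k}$ for the norm of $L^2(I;L^2_\eta(H^k_\mu))$. The infimum in the theorem equals $E_m=\|(1-\Pi_m)u\|_{I,1}$. Theorem \ref{T2} gives $E_j\le Cj^{-3/4}$ for all $j\ge1$. Summing over dyadic ranges of Hermite degrees, we get
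\[
\|\Pi_mu\|_{I,3}^2\le C+C\sum_{2^j\le m}4^jE_{2^j}^2\le Cm^{1/2}.
\]

For small $\ell>0$, consider the third difference
\[
\mathcal Tu(v)=u(v)-3u(v+\ell\nabla y)+3u(v+2\ell\nabla y)-u(v+3\ell\nabla y).
\]
Let $A$ be the set of points in a fixed small neighbourhood of $z_*$ where $\ell/4<s<\ell/2$ and $0<y<\eps_1\ell^3$. At such a point, the three shifted velocities have $s<0$. Fix $\eps_1$ small. Then Lemma \ref{lem:lower} gives $\mathcal Tu\ge c\ell^{1/2}$ on $A$, and $A$ has measure at least $c\ell^4$. Splitting $u=(1-\Pi_m)u+\Pi_mu$, we obtain
\[
c\ell^{5/2}\le\|\mathcal Tu\|_{L^2(A)}\le C\ell E_m+C\ell^3\|\Pi_mu\|_{I,3}\le C\ell E_m+C\ell^3m^{1/4}.
\]
Take $\ell=\eps m^{-1/2}$ with $\eps$ small and fixed. The last term is then absorbed by the left-hand side, and $E_m\ge c\ell^{3/2}$. This proves Theorem \ref{T3}. \qed

\subsection{Proof of Corollary \ref{cor:exit}}
Let $m$ be odd, so that $\flat$ denotes the even part. Put $\hat u=\int_0^\infty u\ud t$ and $\hat u_m=\int_0^\infty u_m\ud t$, both in $D\times\R^d$ and on the boundary. The integrals converge by \eqref{stab}. Integrating the equation in time gives
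\begin{equation}\label{hatu}
(\nabla_v\hat u,\nabla_v\chi)-(\hat u,Y\chi)+(\hat u,\chi)_{\Gamma_+}=(1,\chi)
\end{equation}
for $\chi\in C_c^\infty(\R^{2d})$ and for $\chi\in H^1(D;\Pm)$. Remark \ref{rem:avg}, with $\zeta=1$ and $T\to\infty$, gives $\hat u_m\in\mathcal V_m$ and $a(\hat u_m,\chi)=(1,\chi)$. In particular, $Y\hat u_m^\flat=-N\hat u_m^\sharp$.

Let $\mathcal Q(w,z)=(\nabla_vw,\nabla_vz)+(w^\flat,z^\flat)_\Gamma$, and note that $\hat u=2\hat u^\flat$ on $\Gamma_+$. We have three identities.
\begin{itemize}
\item Applying \eqref{energy} to the time-independent solution $\hat u$ gives $\mathcal Q(\hat u,\hat u)=\mathsf T$.
\item Testing the discrete equation with $\hat u_m$ gives $\mathcal Q(\hat u_m,\hat u_m)=\mathsf T_m$.
\item Taking $\chi=\hat u_m^\flat$ in \eqref{hatu} gives $\mathcal Q(\hat u,\hat u_m)=\mathsf T_m$.
\end{itemize}
Hence
\[
\mathsf T-\mathsf T_m=\mathcal Q(\hat u-\hat u_m,\hat u-\hat u_m).
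\]
By Theorem \ref{T2}, this is at most $Cm^{-3/2}$. It is at least $\frac12\|(1-\Pi_m)\hat u\|_1^2$.

Theorem \ref{T2} also gives $\|(1-\Pi_j)\hat u\|_1\le Cj^{-3/4}$ for all $j\ge1$. Integrate Lemma \ref{lem:lower} in time and use $u\ge0$. Near $(x_*,0)$ we find $\hat u\ge cs_+^{1/2}-Cy^{2/3}$, and $\hat u\le Cy^{1/6}$ where $s\le0$. The third difference argument therefore applies to $\hat u$ and gives $\|(1-\Pi_m)\hat u\|_1\ge cm^{-3/4}$. \qed

\section{Proof of Theorem \ref{T4}}\label{sec:T4}

Write $x=(x',x_d)$, and fix disjoint nonempty open intervals $I_k\subset(1/4,3/4)$, $k\ge1$. Let $\varphi\ge0$ vanish outside $\bigcup_kI_k$. On $I_k$, let it be the sawtooth with slopes $\pm1$ and a period $\ell_k$ dividing $|I_k|$. For any choice of the periods,
\[
D=\{x'\in(0,1)^{d-1},\ -1<x_d<\varphi(x_1)\}
\]
is a Lipschitz domain containing $D_0=(0,1)^{d-1}\times(-1,0)$. We have $0\le u\le1$. By \eqref{energy} and \eqref{denergy}, $\|u_m(t)\|^2\le2$, $\int_0^1\|u\|_1^2\ud t\le3$ and $\|e^\flat\|_{L^2(\Sigma)}\le2$. All constants and limits below are uniform in the periods $\ell_j$ with $j\ne k$, and $m$ is odd.

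Define
\[
\alpha(v)=\tfrac12\bigl[(v_d-v_1)_++(v_d+v_1)_+\bigr],\qquad\psi(v)=v_d\,\alpha(-v).
\]
Then $\psi\in H^1_\mu$ and $\alpha\psi$ is odd. Also $v_d\psi\ge0$, with strict inequality when $0<v_d<|v_1|$. Fix $k$, and choose $\zeta=\zeta_0(t)\zeta_1(x)$ with nonnegative factors
\[
\zeta_0\in C_c^\infty(0,1),\qquad\zeta_1\in C_c^\infty\bigl(I_k\times(0,1)^{d-2}\times(-1,1)\bigr),
\]
such that $\zeta$ does not vanish identically on $\{x_d=0\}$.

\emph{Step 1: the exact flux.}
Let $u^0$ be the solution in $D_0$ with the same data, and let $\gamma_0$ be the trace for $D_0$. Lemmas \ref{lem:trace} and \ref{lem:comp} give $u\ge u^0\ge0$ in $D_0$, so $\gamma_0u\ge\gamma_0u^0\ge0$. By Lemma \ref{lem:pos},
\[
4c_k:=\int_{\{x_d=0\}}\gamma_0u^0\,\zeta\,v_d\psi\ud\mu\ud x'\ud t>0 .
\]
Apply \eqref{green} to $u$ in $D$ and in $D_0$, with $\chi=\zeta\psi$. This is justified by approximating $\psi$ in $H^1_\mu$. The two volume terms differ by an integral over a layer of thickness at most $\ell_k$, which is $O(\ell_k^{1/2})$. Since $2u^\flat=u$ on $\Sigma_+$, we conclude that
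\begin{equation}\label{exactflux}
2\int_0^1(u^\flat,\zeta\psi)_{\Gamma_+}\ud t\ge4c_k-C_k\ell_k^{1/2}.
\end{equation}

\emph{Step 2: the discrete flux.}
We claim that, for fixed $m$,
\begin{equation}\label{discflux}
\int_0^1(u_m^\flat,\zeta\psi)_{\Gamma_+}\ud t\to0\qquad\text{as }\ell_k\to0 .
\end{equation}
Let $W=\int\zeta_0u_m^\flat\ud t$. By Remark \ref{rem:avg}, $W\in H^1(D;\Pm^\flat)$ and $\|W\|+\|v\cdot\nabla_xW\|\le C_{m,k}$. By \eqref{korn} in the fixed box $D_0$, the trace $W_0=W|_{x_d=0}$ lies in a fixed compact subset of $L^2((0,1)^{d-1};\Pm^\flat)$.

Let $A$ be the projection of $\operatorname{supp}\zeta_1$ to the $x'$ variables. Fix $v$ with $v_d>2|v_1|$. All norms on $\Pm$ are equivalent, so $v\cdot\nabla_xW(\cdot,v)$ is bounded in $L^2(D)$. The map $\pi(x')=x'-\varphi(x_1)v'/v_d$ is uniformly bi-Lipschitz, and on $A$ it is within $C\ell_k$ of the identity. For small $\ell_k$ and $x'\in A$, the open segment from $(\pi(x'),0)$ to $(x',\varphi(x_1))$ lies in $D$ and is parallel to $v$. Integrating along these segments gives
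\[
\|W(x',\varphi(x_1),v)-W_0(\pi(x'),v)\|_{L^2(A)}\le C\ell_k^{1/2}.
\]
By compactness, $W_0(\pi(\cdot),v)-W_0(\cdot,v)\to0$ in $L^2(A)$. Finitely many such $v$ determine a polynomial in $\Pm$. Therefore $W(x',\varphi(x_1),\cdot)-W_0\to0$ in $L^2(A;\Pm)$.

The integral in \eqref{discflux} thus equals
\[
\iint\zeta_1(x',0)\,W_0(x',v)\,\psi(v)\,\bigl(v_d-\varphi'(x_1)v_1\bigr)_+\ud\mu\ud x'+o(1).
\]
The factor $(v_d-\varphi'v_1)_+$ converges weakly to $\alpha(v)$, and $W_0$ stays in a compact set. So we may replace this factor by $\alpha(v)$. The integral then vanishes, because $W_0$ is even and $\alpha\psi$ is odd. This proves \eqref{discflux}.

\emph{Step 3: choice of the periods.}
Polynomials are dense in $H^1_\mu$, and $\|e^\flat\|_{L^2(\Sigma)}\le2$. So there is a polynomial $\psi_k$, independent of $m$ and of all the periods, such that
\[
2\Bigl|\int_0^1(e^\flat,\zeta(\psi-\psi_k))_{\Gamma_+}\ud t\Bigr|\le c_k .
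\]
Let $m\ge\deg\psi_k$. By \eqref{exactflux}, \eqref{discflux} and \eqref{orth}, there is $\ell(k,m)>0$ such that $\ell_k\le\ell(k,m)$ implies
\[
c_k\le2\int_0^1(e^\flat,\zeta\psi_k)_{\Gamma_+}\ud t=-\int_0^1(e,P^*(\zeta\psi_k))\ud t\le C_k'\|e\|_{L^2(Q;L^2_\mu)}.
\]
The constants $c_k$ and $C_k'$ depend only on $k$.

Choose a strictly increasing sequence of odd numbers $m_k\ge\deg\psi_k$ such that $\eps_m\le c_k/C_k'$ for $m\ge m_k$. Then choose $\ell_k\le\ell(k,m)$ for the finitely many odd $m$ with $m_k\le m<m_{k+1}$. In the resulting domain, $\|u-u_m\|_{L^2(Q;L^2_\mu)}\ge\eps_m$ for all odd $m\ge m_1$. \qed

\end{document}
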